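\documentclass[12pt, letterpaper]{amsart}

\title{Gregory Trees and Martin's Axiom without Diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}

\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cat{^{\mathord{\frown}}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{abstract}
Kunen and Raghavan showed that $\MA$ with a large continuum does not decide
whether Gregory trees exist. We give simpler proofs of both directions.
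The model with no Gregory trees is obtained without $\diamondsuit$, and its
continuum may be $\aleph_{\omega+1}$, which answers their question.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{subtree} we mean a nonempty subset of $2^{<\omega_1}$ which is
closed under initial segments. When we force with a subtree, longer sequences
are stronger conditions. The \emph{height} $\hgt(f)$ of a node $f$ is its
domain. A \emph{cofinal branch} of a subtree $\T$ is an $h \in 2^{\omega_1}$
all of whose proper initial segments lie in $\T$.

\begin{Def}\label{def:gregory}
A \emph{Cantor tree} is a family
$K = \langle f_\sigma : \sigma \in 2^{<\omega}\rangle$ in $2^{<\omega_1}$ in
which $f_{\sigma\cat 0}$ and $f_{\sigma\cat 1}$ are always incompatible
extensions of $f_\sigma$. The \emph{limits} of $K$ are the sequences
$f_x = \bigcup_{n} f_{x \res n}$, for $x \in 2^\omega$.

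A subtree $\T$ is \emph{branchy} iff $f \in \T$ implies
$f\cat 0, f \cat 1 \in \T$. It has the \emph{Cantor Tree Property (CTP)} iff it
is branchy and every Cantor tree in $\T$ has a limit in $\T$. A
\emph{Gregory tree} is a subtree with the CTP and no cofinal branch.
\end{Def}

Observe that $f_x$ has limit height, and that $x$ can be read off from $f_x$
and $K$. In particular, being a limit of $K$ is absolute.

Gregory \cite{Gr} obtained such a tree from $2^{\aleph_0} < 2^{\aleph_1}$.
Hart and Kunen \cite{HK} showed that there are none under $\PFA$, and that a
c.c.c.\@ extension of $\mathbf{L}$ can satisfy $\MA + \cont = \aleph_2$ and
have none; see also \cite{HK2}. The following theorem is due to Kunen and
Raghavan \cite[Theorems 3.1 and 4.1]{KR}, except that in part (2) they also
assume that $\lambda^{\aleph_0} < \kappa$ for all $\lambda < \kappa$ and that
$\diamondsuit_\kappa(\{\alpha < \kappa : \cf(\alpha) = \omega_1\})$ holds.

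\begin{Theorem}\label{thm:main}
Let $\kappa \ge \aleph_2$ satisfy $\kappa^{<\kappa} = \kappa$. Then each of
the following holds in some c.c.c.\@ extension:
\begin{enumerate}
\item $\MA$, $\cont = \kappa$, and there is a Gregory tree.
\item $\MA$, $\cont = \kappa$, and there are no Gregory trees.
\end{enumerate}
\end{Theorem}

We prove (1) in Section \ref{sec:tree}. In \cite{KR} the tree is grown along
the iteration, with a bookkeeping of its Cantor subtrees and a Cohen real to
choose each new limit. Here it is given by a one-line definition.

We prove (2) in Section \ref{sec:notree}. In \cite{KR} a name for a tree with
the CTP is reflected to an intermediate stage and guessed there by
$\diamondsuit$, and one then forces with a Suslin subtree of it. Our
observation is that the Suslin trees which might be needed at a given stage
can be chosen so that the finite support product of \emph{all} of them is
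c.c.c. So there is nothing to guess, and the CTP need not be reflected. These
were the two steps which required the additional hypotheses.

Starting from $\GCH$, we obtain a negative answer to
\cite[Question 1.4]{KR}:

\begin{Corollary}
It is relatively consistent that $\MA$ holds, $\cont = \aleph_{\omega+1}$, and
there are no Gregory trees.
\end{Corollary}

No result of \cite{HK} or \cite{KR} is assumed below; the ideas taken from
these papers are identified where they occur. Besides the basic theory of
finite support iterations, we use only the classical poset for specializing a
tree, and that only in Section \ref{sec:tree}.

\section{Conventions for the Two Iterations}\label{sec:conventions}

Fix $\kappa \ge \aleph_2$ with $\kappa^{<\kappa} = \kappa$ in the ground model
$\V$; then $\kappa$ is regular. Both models come from a finite support
iteration $\langle \PPP_\alpha : \alpha \le \kappa\rangle$, where
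$\PPP_{\alpha+1} \cong \PPP_\alpha * \mathring\QQQ_\alpha$ and
$\mathring\QQQ_\alpha$ is forced to be c.c.c.\@ and of size at most $\kappa$.
We regard the $\PPP_\alpha$ as an increasing chain with unions at limits, so a
$\PPP_\beta$--name is also a $\PPP_\alpha$--name when $\beta < \alpha$. Given a
generic $G \subseteq \PPP_\kappa$, let $G_\alpha = G \cap \PPP_\alpha$ and
$\V_\alpha = \V[G_\alpha]$. All these models have the same cardinals and
cofinalities.

By the usual count of nice names, each $\PPP_\alpha$ has a dense subset of
size at most $\kappa$, and $\kappa^{<\kappa} = \kappa$ holds in each
$\V_\alpha$. In particular, in $\V_\alpha$ the set $2^{<\omega_1}$ has at most
$\kappa$ subsets of size $\le \aleph_1$. This gives the required bound on the
size of every iterand defined below.

The $\QQQ_\alpha$ with $\alpha$ zero or a successor are reserved for the
standard bookkeeping for $\MA$ (see \cite[Theorem 16.13]{Jech}): each partial
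order on an ordinal below $\kappa$ which appears in an intermediate model is
considered at unboundedly many of these stages, and is used whenever it is
c.c.c.\@ there. A c.c.c.\@ order of this kind in $\V_\kappa$, together with
fewer than $\kappa$ dense sets, lies in some $\V_\beta$ with $\beta < \kappa$
and is c.c.c.\@ in all later models. Hence
$\V_\kappa \models \MA + \cont = \kappa$, whatever is done at limit stages.
Also, no $\V_\beta$ with $\beta < \kappa$ contains all the reals of
$\V_\kappa$. So we need only describe $\QQQ_\alpha$ for limit $\alpha$; it is
trivial unless we say otherwise.

Both proofs use the following standard facts.

\begin{Lemma}\label{lemma:names}
Let $\alpha \le \kappa$ have uncountable cofinality.
\begin{enumerate}
\item Each $\PPP_\alpha$--name for a hereditarily countable set is forced to
equal some $\PPP_\beta$--name, with $\beta < \alpha$.
\item In $\V_\alpha$, let $\langle \alpha_\xi : \xi < \omega_1\rangle$ be a
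nondecreasing sequence of ordinals below $\alpha$ with supremum $\alpha$, and
let $\langle x_\xi : \xi < \omega_1\rangle$ be a sequence of hereditarily
countable sets. Then
$\langle x_\xi : \xi < \delta\rangle \in \V_{\alpha_\delta}$ for club many
$\delta < \omega_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), code the set by a subset of $\omega$. A nice name for the code
mentions only countably many conditions, and these all lie in some
$\PPP_\beta$.

For (2), take in $\V$ a sequence of names $\mathring x_\xi$ for the $x_\xi$,
each forced to be hereditarily countable. By (1), applied in $\V$, we may
assume that $\mathring x_\xi$ is a $\PPP_{\beta_\xi}$--name with
$\beta_\xi < \alpha$. Choose $e : \omega_1 \to \omega_1$ with
$\beta_\xi \le \alpha_{e(\xi)}$. If $\delta$ is closed under $e$, then
$\langle \mathring x_\xi : \xi < \delta\rangle$ is a sequence of
$\PPP_{\alpha_\delta}$--names, and it belongs to $\V$.
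\end{proof}

\section{A Model of $\MA$ with a Gregory Tree}\label{sec:tree}

\begin{Theorem}\label{thm:tree}
The limit iterands can be chosen so that $\V_\kappa$ contains a Gregory tree.
\end{Theorem}

A tree is \emph{special} iff it is a countable union of antichains; such a
tree has no uncountable chain. By Baumgartner, Malitz and Reinhardt
\cite{BMR}, if a tree has no uncountable chain, then the poset of finite
partial maps from the tree to $\omega$ which are one-to-one on chains is
c.c.c., and it forces the tree to be special.

As in \cite{KR}, we specialize parts of the tree along the way, and we refute
a cofinal branch by finding an initial segment of it which appears too early
in the iteration. The difference is that we take ``no initial segment appears
too early'' as the definition of the tree.

\begin{proof}[Proof of Theorem \ref{thm:tree}]
For $f \in 2^{<\omega_1}$ in $\V_\kappa$, let $\rho(f)$ be the least $\alpha$
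with $f \in \V_\alpha$. Then $\rho(f) < \kappa$ by Lemma
\ref{lemma:names}(1), and $f \subseteq g$ implies $\rho(f) \le \rho(g)$. Let
\[
\T = \Big\{ f \in 2^{<\omega_1} :
\rho(f \res \delta) > \sup_{\xi < \delta} \rho(f \res \xi)
\text{ for all limit } \delta \le \hgt(f) \Big\}.
\]
The subtree $\T \cap \V_\alpha$ can be computed in $\V_\alpha$ from
$G_\alpha$, and does not depend on how the iteration continues. So, for limit
$\alpha$, we may let $\QQQ_\alpha$ be the poset which specializes
$\T \cap \V_\alpha$, provided that this subtree has no cofinal branch in
$\V_\alpha$. Now work in $\V_\kappa$.

\emph{$\T$ has the CTP.} It is clearly a branchy subtree. Given a Cantor tree
$K = \langle f_\sigma : \sigma \in 2^{<\omega}\rangle$ in $\T$, fix
$\beta < \kappa$ with $K \in \V_\beta$, and fix
$x \in 2^\omega \setminus \V_\beta$. Every proper initial segment of $f_x$ is
in $\T \cap \V_\beta$, while $f_x \notin \V_\beta$ because $x$ can be read off
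from $f_x$ and $K$. Thus $f_x \in \T$.

\emph{$\T$ has no cofinal branch.} For a cofinal branch $h$, let
$\alpha(h) = \sup_{\xi < \omega_1} \rho(h \res \xi)$. Since
$\rho(h \res \xi) < \rho(h \res (\xi + \omega))$, this supremum is not
attained; so $\alpha(h)$ has cofinality $\omega_1$, and $\alpha(h) < \kappa$.
If there are cofinal branches, let $\alpha$ be the least value of $\alpha(h)$.
Then $\T \cap \V_\alpha$ has a cofinal branch in $\V_\kappa$, so it was not
specialized at stage $\alpha$. Therefore it has a cofinal branch
$h \in \V_\alpha$, and $\alpha(h) = \alpha$ by minimality. Apply Lemma
\ref{lemma:names}(2) with $x_\xi = h(\xi)$ and
$\alpha_\xi = \sup_{\eta < \xi} \rho(h \res \eta)$. We get a limit $\delta$
with $\rho(h \res \delta) \le \alpha_\delta$, contrary to
$h \res \delta \in \T$.
\end{proof}

\section{A Model of $\MA$ without Gregory Trees}\label{sec:notree}

\begin{Theorem}\label{thm:notree}
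The limit iterands can be chosen so that in $\V_\kappa$, every subtree with
the CTP has a cofinal branch.
\end{Theorem}

At stages of cofinality $\omega$, we add generic Cantor trees inside every
countable branchy subtree. At stages of cofinality $\omega_1$, we force with
all the $\omega_1$--trees whose limit levels consist of limits of these Cantor
trees. Every subtree with the CTP will contain one of them.

The plan of adding the branch through a Suslin subtree comes from \cite{HK}.
The use of a generic Cantor tree to seal antichains in Jensen's construction
comes from \cite{KR}; our Lemmas \ref{lemma:seal} and \ref{lemma:ccc} are
versions for finite products of their Lemmas 4.5 and 4.4, and the first is the
familiar argument behind Mycielski's theorem \cite{My}. Families of
$2^{\aleph_1}$ Suslin trees with c.c.c.\@ product were constructed from
$\diamondsuit$ by Zakrzewski \cite{Za}; see also \cite{BRY}. What makes our
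product c.c.c.\@ is that the Cantor trees are indexed by the countable
subtrees which they serve to extend. Distinct $\omega_1$--trees differ below
some countable level, and from then on they use different coordinates of the
generic.

\begin{Def}\label{def:cantor}
For a countable branchy subtree $U$ and $u \in U$, let $\CCC(U,u)$ consist of
the maps $p : 2^{\le m} \to U$, for $m < \omega$, such that
$p(\emptyset) = u$ and $p(\sigma \cat 0), p(\sigma \cat 1)$ are incompatible
extensions of $p(\sigma)$ for all $\sigma \in 2^{<m}$. Order $\CCC(U,u)$ by
reverse inclusion.

If $\beta < \kappa$ and $\cf(\beta) = \omega$, let $\QQQ_\beta$ be the finite
support product of the $\CCC(U,u)$, taken over all such pairs $(U,u)$ in
$\V_\beta$.
\end{Def}

The factors are countable, so $\QQQ_\beta$ is c.c.c. Since $U$ is branchy, any
$p \in \CCC(U,u)$ can be prolonged by one more level. Hence coordinate $(U,u)$
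of the generic filter yields a Cantor tree in $U$ with root $u$, which we call
$K_\beta(U,u)$. Products of trees are ordered coordinatewise; the coordinates
of a condition may have different heights.

\begin{Lemma}\label{lemma:seal}
Let $\cf(\beta) = \omega$. In $\V_\beta$, let $U_1, \dots, U_n$ be distinct
countable branchy subtrees, let $u_i \in U_i$, and let $A$ be a maximal
antichain in $U_1 \times \dots \times U_n$. If $g_i \in \V_\kappa$ is a limit
of $K_\beta(U_i,u_i)$ for each $i$, then $(g_1, \dots, g_n)$ extends a member
of $A$.
\end{Lemma}

\begin{proof}
Given a condition in $\QQQ_\beta$, add a new top level at each of the $n$
distinct coordinates $(U_i,u_i)$. There are finitely many ways to select one
new node from each of these coordinates. Treat the selections in turn, each
time lengthening the selected nodes within the $U_i$ so that the resulting
$n$--tuple extends a member of $A$. Lengthening preserves incompatibility, and
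it preserves what was arranged for earlier selections. We end with an
extension of the given condition in which every selection of top nodes extends
a member of $A$.

By density, the generic filter contains a condition with this property. Each
$g_i$ extends one of its top nodes at coordinate $(U_i,u_i)$.
\end{proof}

For a subtree $\SSS$, write $\SSS \res \delta$ for $\SSS \cap 2^{<\delta}$.

\begin{Def}\label{def:guided}
Let $\alpha < \kappa$ and $\cf(\alpha) = \omega_1$. A branchy subtree
$\SSS \in \V_\alpha$ is \emph{$\alpha$--guided} iff:
\begin{enumerate}
\item The levels of $\SSS$ are countable, and each node has extensions in
$\SSS$ of all greater countable heights.
\item There is in $\V$ a continuous, strictly increasing sequence
$\langle \alpha_\xi : \xi < \omega_1\rangle$ with supremum $\alpha$ such that
for every limit $\delta < \omega_1$, we have
$\SSS \res \delta \in \V_{\alpha_\delta}$, and each node in
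$\SSS \cap 2^\delta$ is a limit of $K_{\alpha_\delta}(\SSS \res \delta, u)$
for some $u \in \SSS \res \delta$.
\end{enumerate}
Let $\QQQ_\alpha$ be the finite support product of all the $\alpha$--guided
trees, each taken once.
\end{Def}

In (2) we have $\cf(\alpha_\delta) = \omega$, so the Cantor trees mentioned
are defined. The set of $\alpha$--guided trees can be computed in $\V_\alpha$
from $G_\alpha$. Each of them has size $\aleph_1$, so
$|\QQQ_\alpha| \le \kappa$. The next lemma, whose proof involves only the
iteration below $\alpha$, shows that $\QQQ_\alpha$ is a legitimate iterand.

\begin{Lemma}\label{lemma:ccc}
If $\cf(\alpha) = \omega_1$, then $\QQQ_\alpha$ is c.c.c.\@ in $\V_\alpha$.
\end{Lemma}

\begin{proof}
Work in $\V_\alpha$. By the $\Delta$--system lemma, it is enough to show that
$R = \SSS_1 \times \dots \times \SSS_n$ is c.c.c.\@ whenever the $\SSS_i$ are
distinct $\alpha$--guided trees. Suppose that $\{a_\xi : \xi < \omega_1\}$
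lists a maximal antichain of $R$ without repetitions. For club many limit
$\delta < \omega_1$:
\begin{itemize}
\item[(a)] The subtrees $\SSS_i \res \delta$ are distinct.
\item[(b)] The $n$ sequences given by Definition \ref{def:guided}(2) have the
same $\delta$th term, say $\beta$.
\item[(c)] $\{a_\xi : \xi < \delta\}$ is a maximal antichain in
$\prod_i (\SSS_i \res \delta)$.
\item[(d)] $\{a_\xi : \xi < \delta\} \in \V_\beta$.
\end{itemize}
Indeed, (a) holds for all large $\delta$. For (b), any two continuous
increasing $\omega_1$--sequences with the same supremum agree on a club. Item
(c) is the usual closure argument, as $R$ is the continuous increasing union
of the countable sets $\prod_i (\SSS_i \res \delta)$. Item (d) is Lemma
\ref{lemma:names}(2).

Fix such a $\delta$, and extend $a_\delta$ to some $(s_1, \dots, s_n) \in R$
with every $\hgt(s_i) \ge \delta$. Each $s_i \res \delta$ is a limit of some
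$K_\beta(\SSS_i \res \delta, u_i)$. By Lemma \ref{lemma:seal},
$(s_1, \dots, s_n)$ also extends some $a_\xi$ with $\xi < \delta$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notree}]
Use the iterands of Definitions \ref{def:cantor} and \ref{def:guided}. Let
$\mathring\T$ be a $\PPP_\kappa$--name which is forced to be a subtree with
the CTP. (Each such subtree in $\V_\kappa$ has a name of this kind, since
$2^{<\omega_1}$ itself has the CTP.) We shall find an $\alpha$ such that
$\mathring\T$ is forced to contain an $\alpha$--guided tree $\SSS$. This
suffices: $\SSS$ is a factor of $\QQQ_\alpha$, so by Definition
\ref{def:guided}(1) it has a cofinal branch in $\V_{\alpha+1}$.

By recursion \emph{in $\V$}, we choose a continuous, strictly increasing
sequence $\langle \alpha_\xi : \xi < \omega_1\rangle$ in $\kappa$, starting
with $\alpha_0 = 0$, and $\PPP_{\alpha_{\xi+1}}$--names $\mathring L_\xi$ for
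the levels of $\SSS$, so that $\PPP_\kappa$ forces
\begin{equation*}
\begin{gathered}
L_\xi \text{ is a countable subset of } \T \cap 2^\xi, \text{ and} \\
L_\eta = \{ f \res \eta : f \in L_\xi\} \text{ for all } \eta < \xi.
\end{gathered}
\tag{$*$}
\end{equation*}
At step $\xi$, it is enough to describe $L_\xi$ in an arbitrary
$\PPP_\kappa$--extension. The maximal principle then gives a
$\PPP_\kappa$--name for it, and Lemma \ref{lemma:names}(1) turns this into a
$\PPP_{\alpha_{\xi+1}}$--name for some $\alpha_{\xi+1}$ with
$\alpha_\xi < \alpha_{\xi+1} < \kappa$.

Let $L_0 = \{\emptyset\}$ and
$L_{\xi+1} = \{f \cat i : f \in L_\xi,\ i < 2\}$. At a limit $\delta$, let
$\alpha_\delta = \sup_{\xi < \delta} \alpha_\xi$ and
$U = \bigcup_{\xi < \delta} L_\xi$. Then $U$ is a countable branchy subtree
contained in $\T$. It belongs to $\V_{\alpha_\delta}$, because
$\langle \mathring L_\xi : \xi < \delta\rangle$ is a sequence of
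$\PPP_{\alpha_\delta}$--names lying in $\V$. For each $u \in U$, use the CTP
to pick a limit $g_u \in \T$ of $K_{\alpha_\delta}(U,u)$, and let
$L_\delta = \{g_u : u \in U\}$. By $(*)$, each $L_\xi$ with $\xi < \delta$ is
a maximal antichain of $U$, so Lemma \ref{lemma:seal} with $n = 1$ gives
$\hgt(g_u) = \delta$. Since $g_u$ extends $u$ and its proper initial segments
are in $U$, $(*)$ holds at $\delta$.

Finally, let $\alpha = \sup_{\xi < \omega_1} \alpha_\xi$. Then
$\cf(\alpha) = \omega_1$, and $\alpha < \kappa$ because $\kappa \ge \aleph_2$
is regular. As $\langle \mathring L_\xi : \xi < \omega_1\rangle$ is a sequence
of $\PPP_\alpha$--names lying in $\V$, the subtree
$\SSS = \bigcup_{\xi < \omega_1} L_\xi \subseteq \T$ belongs to $\V_\alpha$.
It is branchy, it satisfies Definition \ref{def:guided}(1) by $(*)$, and it
satisfies Definition \ref{def:guided}(2) by the choice of its limit levels. So
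$\SSS$ is $\alpha$--guided.
\end{proof}

Since $\MA + \cont = \kappa$ holds in both models, Theorems \ref{thm:tree} and
\ref{thm:notree} prove Theorem \ref{thm:main}.

\end{document}
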